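\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\Ext}{\mathrm{Extend}}
\title{An FPTAS for the Unbounded Knapsack Problem\\ with an Arbitrarily Small Space Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The known fully polynomial time approximation schemes (FPTAS) for the Unbounded Knapsack Problem store tables with about $1/\eps$ entries or more. The scheme of Jansen and Kraft takes time $O(n+\eps^{-2}\log^3\frac1\eps)$ and space $O(n+\eps^{-1}\log^2\frac1\eps)$ for $n$ items, and they asked whether less space suffices. We show that the exponent of $1/\eps$ in the space bound can be made arbitrarily small: for every constant $\eta>0$, there is a deterministic FPTAS that needs only $O(\eps^{-\eta})$ space besides its read-only input. The degree of its running time depends on $\eta$. We also give a deterministic FPTAS with time $O(n+\eps^{-2+\delta})$ and space $O(n+\eps^{-1+\delta})$ for a constant $\delta>0$, and a randomized one with time $\Ot(n+\eps^{-2})$ and space $\Ot(n+\eps^{-3/4})$.
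\end{abstract}

\section{Introduction}
In the Unbounded Knapsack Problem (UKP), we are given a list $I$ of $n$ items. An item $a$ has a profit $p(a)\in(0,1]$ and a size $s(a)\in(0,1]$, and it may be used any number of times. The task is to find a multiset of total size at most $1$ with the largest possible profit $\OPT(I)$. An FPTAS returns a feasible multiset of profit at least $(1-\eps)\OPT(I)$ in time polynomial in the input length and $1/\eps$.

\subsection{Known Results}
The first FPTAS for UKP is due to Ibarra and Kim \cite{IK}. Lawler \cite{Law} obtained time $O(n+\eps^{-3})$ and space $O(n+\eps^{-2})$. Jansen and Kraft \cite{JK} reduced these bounds to $O(n+\eps^{-2}\log^3\frac1\eps)$ and $O(n+\eps^{-1}\log^2\frac1\eps)$, and they posed a further reduction of the space as an open question.

Later work concerns the running time, which is tied to $(\min,+)$-convolution \cite{CMWW,KPS}. Bringmann and Cassis \cite{BC} saved a factor $2^{\Omega(\sqrt{\log(1/\eps)})}$. Alman and Vassilevska Williams \cite{AV} recently found a truly subquadratic algorithm for this convolution. Chen, Lian, Mao and Zhang \cite{CLMZ} showed that convolution in time $\Ot(m^\rho)$ yields an FPTAS with time $\Ot(n+\eps^{-\rho})$, even for 0-1 Knapsack. Truly subquadratic time is therefore known. These schemes still work on arrays of length about $1/\eps$, and we know of no published FPTAS for UKP with space $O(n+\eps^{-1+\delta})$ for a constant $\delta>0$.

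The standard ways of saving space do not give such a bound. Recomputing table entries recursively takes superpolynomial time. The method of Barnes, Buss, Ruzzo and Schieber \cite{BBRS} for paths in directed graphs saves only a subpolynomial factor in polynomial time. The algebraic method of Lokshtanov and Nederlof \cite{LN} needs little space, but its running time depends on the magnitudes of both profits and sizes, and an FPTAS cannot round the sizes. For Subset Sum, G\'al et al.\ \cite{Gal} gave an FPTAS with space $O(1/\eps)$.

\subsection{Our Result}
\begin{theorem}\label{thm:main}
For every constant $\eta\in(0,1]$, there is a deterministic FPTAS for UKP that uses $O(\eps^{-\eta})$ space besides its read-only input. Its running time is $O(n\,\eps^{-c_\eta})$, where $c_\eta=O(\eta^{-4}\log^2\frac2\eta)$. With space $O(n+\eps^{-\eta})$, the running time is $O(n+\eps^{-c_\eta})$.
\end{theorem}
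A polynomial saving of space is also possible without raising the exponent of the running time in \cite{JK}.
\begin{theorem}\label{thm:fast}
UKP has
\begin{itemize}
\item[(a)] a deterministic FPTAS with time $O(n+\eps^{-2+\delta})$ and space $O(n+\eps^{-1+\delta})$ for some constant $\delta>0$;
\item[(b)] a randomized FPTAS with time $O(n)+\Ot(\eps^{-2})$, space $\Ot(n+\eps^{-3/4})$ and success probability at least $2/3$.
\end{itemize}
\end{theorem}
Part (a) improves both bounds of \cite{JK} by polynomial factors. Its gain in time comes from the convolution algorithms that began with \cite{AV}; the new point is that they can be combined with sublinear space. Theorem~\ref{thm:main} and part (b) do not use fast convolution.

\subsection{Techniques}
After rounding the profits, the dynamic program has a table of $N=\Ot(1/\eps)$ optimal solutions. We store only a small sample of it. Disjoint parts of an optimal solution cannot be improved by exchanging them for sampled solutions. In contrast, for a large constant $r$, almost all $r$-tuples of table entries can be improved in this way. We deduce that every optimal solution splits into at most $r$ pieces with the following property: once the earlier pieces are known, the next one lies, up to one item, in a family that is polynomially smaller than the table. We then recurse on this family.

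For the recursion to compute its own sample, the smaller family must again be closed under taking parts. A test against one fixed sample need not have this property. The \emph{probability} of passing the test does behave monotonically, because the distribution of the sample is invariant under shifts. We therefore describe the families by real-valued scores, which the algorithm only has to estimate.

Several ingredients have known sources. The item reduction combines gluing as in \cite{Law,JK} with the support bound of Eisenbrand and Shmonin \cite{ES} (see also \cite{Kle}). Confining a solution by revealing a few of its parts is the idea of the hypergraph container method \cite{BMS,ST}. Lemma~\ref{lem:few} passes to a spread subfamily as in proofs of sunflower lemmas \cite{ALWZ}. The searches in Section~\ref{sec:fast} resemble the clusters of Thorup and Zwick \cite{TZ}.

\section{Preliminaries}
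As in \cite{JK}, a memory cell holds one number, and arithmetic operations, rounding and logarithms take constant time. We do not use this model to pack information into long numbers. The notation $\Ot$ hides factors polylogarithmic in $1/\eps$. Hidden constant factors may depend on $\eta$ or $\delta$. We assume that $\eps$ is below a suitable constant; otherwise we decrease it.

Multisets of items are identified with their multiplicity vectors. We write $x+y$ for the union, $0$ for the empty multiset and $|x|$ for the number of items. Profits and sizes are extended additively. A \emph{part} of $x$ is a sub-multiset. We write $x\prec y$ if $s(x)<s(y)$, or if the sizes agree and $x$ is lexicographically smaller. This is a total order, and
\begin{equation}\label{eq:order}
x\prec y\iff x+z\prec y+z .
\end{equation}

The values of a random polynomial of degree less than $\ell$ over a finite field are uniform and $\ell$-wise independent. We use the following standard bound (cf.\ \cite{BR}).
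\begin{lemma}\label{lem:tail}
Let $\ell$ be even, and let $X$ be a sum of $\ell$-wise independent indicator variables. If $m\ge\max\{1,\Ex X\}$, then $\Pr[|X-\Ex X|\ge a]\le(\ell^2m/a^2)^{\ell/2}$.
\end{lemma}
\begin{proof}
Expand $\Ex(X-\Ex X)^\ell$ and group the terms by which of the $\ell$ factors refer to the same variable. There are at most $\ell^\ell$ such partitions. A partition with a singleton contributes $0$. Every other one has at most $\ell/2$ classes and contributes at most $m^{\ell/2}$. Now apply Markov's inequality.
\end{proof}

\subsection{A First Approximation}
Let $P_0$ be the profit obtained by filling the knapsack with an item of largest ratio $p(a)/s(a)$. This uses at least half of the capacity, so $P_0\le\OPT(I)\le2P_0$. We set
\[
T:=\frac{\eps P_0}{4},\qquad k:=\Bigl\lfloor\log_2\frac{33}{\eps^2}\Bigr\rfloor,\qquad \Delta:=\frac{\eps P_0}{4k},\qquad R:=\Bigl\lfloor\frac{8k}{\eps}\Bigr\rfloor+1,\qquad N:=(k+1)R .
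\]
Then $N=O(\eps^{-1}\log^2\frac1\eps)$ and $2^k\le N^2$.

\section{Reducing the Items}
If there are items of profit less than $T$, let $a$ be the one with the best ratio. Replace all of them by one item that consists of $\lceil T/p(a)\rceil$ copies of $a$. Its profit lies in $[T,2T)$. Call the new list $I'$. Refilling the volume that the removed items occupy in an optimum with the new item shows that $\OPT(I')\ge\OPT(I)-2T$.

A \emph{bundle} consists of $2^i$ copies of an item of $I'$, for some $i\ge0$, and has profit at most $2P_0$. Each item has $O(\log\frac1\eps)$ bundles.

\begin{lemma}\label{lem:support}
Some feasible multiset of at most $k$ bundles has profit at least $(1-\frac\eps4)\OPT(I')$.
\end{lemma}
\begin{proof}
Let $\bar p(a):=\lfloor4p(a)/(\eps T)\rfloor$ for $a\in I'$. An optimum for $I'$ has a $\bar p$-value $m\le32/\eps^2$. The $\prec$-least multiset $x$ of $\bar p$-value $m$ is feasible, and its profit is at least $m\eps T/4\ge(1-\frac\eps4)\OPT(I')$. If two parts $y\prec y'$ of $x$ had the same $\bar p$-value, then $x-y'+y\prec x$ would contradict the choice of $x$. Hence $\prod_a(x_a+1)\le m+1$. Writing the multiplicities in binary gives at most $\sum_a\log_2(x_a+1)\le\log_2(33/\eps^2)$ bundles.
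\end{proof}

The \emph{key} of a bundle $g$ is $q(g):=R+\lfloor p(g)/\Delta\rfloor$, and the key of a multiset is the sum of the keys of its bundles. Let $G$ contain, for each key that occurs, the first bundle of smallest size. From now on, multisets consist of elements of $G$, which we again call items. Every item has key at least $R$, so a multiset of key less than $N$ has at most $k$ items.

\begin{definition}
A multiset $x$ is \emph{canonical} if $q(x)<N$ and $x$ is $\prec$-least among the multisets with its key. The set of canonical multisets is $\C$. For $0\le t<N$, let $D(t)$ be the size of the canonical multiset of key $t$, or $\infty$ if there is none.
\end{definition}
We have $|\C|\le N$. By \eqref{eq:order}, every part of a canonical multiset is canonical.

\begin{lemma}\label{lem:quality}
Among the keys $t<N$ with $D(t)\le1$, choose one that maximizes $t\bmod R$. Every multiset of key $t$ and size $D(t)$ has profit at least $(1-\eps)\OPT(I)$.
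\end{lemma}
\begin{proof}
In a feasible multiset of bundles, the numbers $\lfloor p(g)/\Delta\rfloor$ add up to at most $2P_0/\Delta<R$. Their sum is therefore the key modulo $R$. The multiset $x$ of Lemma~\ref{lem:support} satisfies $q(x)<N$ and $D(q(x))\le1$. Thus the profit in question is at least
\[
\Delta\cdot(q(x)\bmod R)\ge p(x)-k\Delta\ge\Bigl(1-\frac\eps4\Bigr)\Bigl(\OPT(I)-\frac{\eps P_0}2\Bigr)-\frac{\eps P_0}4\ge(1-\eps)\OPT(I).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:access}
The items of $G$ in a range of $b$ keys can be found in time $O(n\log\frac1\eps+b)$ and space $O(b)$. Using time and space $O(n)$, we can moreover ensure that $n=O(N)$.
\end{lemma}
\begin{proof}
For the first claim, scan the input and generate all bundles. For the second, let $n>N$. The number of copies in the largest bundle of an item, together with the key of that bundle, determines the keys of all its bundles. There are $O(R\log\frac1\eps)=O(N)$ such pairs. It suffices to keep a smallest item of $I'$ for each pair.
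\end{proof}

\section{The Structure of Canonical Solutions}\label{sec:structure}
\begin{definition}
A \emph{score} is a real-valued function $\phi$ on multisets such that
\begin{itemize}
\item[(S1)] $\phi(y)\ge\phi(x)$ whenever $y$ is a part of $x$;
\item[(S2)] $\phi(y)\ge\phi(x)$ whenever $q(y)=q(x)$ and $y\preceq x$.
\end{itemize}
Its \emph{width} is the number of $x\in\C$ with $\phi(x)>0$.
\end{definition}
Minima and maxima of scores are scores. So are $\phi$ plus a constant and, for fixed $z$, the function $x\mapsto\phi(x+z)$.

Fix an integer constant $d\ge4$. Let $r$ be the least positive integer with $r\ge2d(1+\log_2r)$, so that $r=O(d\log d)$. Let $K:=\lceil N^{1/d}\rceil$ and $\ell:=16rd$, and let $Q$ be a prime in $[K^d,2K^d]$. Then $N\le Q=O(N)$, and $2^k\le N^2$ implies
\begin{equation}\label{eq:K}
K^r\ge N^{2+2\log_2r}\ge N^2r^k .
\end{equation}
The recursion will have levels $\lambda=3,\dots,d$. Define
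\[
\mu_\lambda:=((k+2)r)^{\lambda-d},\qquad\gamma:=\mu_3/3 .
\]
Note that $1/\gamma$ is polylogarithmic in $N$.

For the rest of this section, fix a level $\lambda\ge4$ and a score $\phi$ of width at most $W:=K^\lambda$. Write $\mu:=\mu_{\lambda-1}$, so that $3\gamma\le r\mu\le\frac12$. We use two sampling rates, both multiples of $1/Q$:
\[
\nu\in[K^3/W,\,2K^3/W],\qquad\nu'\in[K^2/W,\,2K^2/W].
\]

\subsection{The Exchange Test}
Let $\Omega$ be the set of all $r$-tuples $h=(h_1,\dots,h_r)$ of affine maps of $\mathbb F_Q=\{0,\dots,Q-1\}$. We say that $h_i$ \emph{selects} the key $t$ if $h_i(t\bmod Q)<\nu Q$.

\begin{definition}
A tuple $(x_1,\dots,x_r)$ of multisets is \emph{beaten} under $h$ if there are a set $J\subseteq\{1,\dots,r\}$ and multisets $y_i$, $i\in J$, such that $h_i$ selects $q(y_i)$ for every $i\in J$, and
\[
q\Bigl(\sum_{i\in J}y_i\Bigr)=q\Bigl(\sum_{i\in J}x_i\Bigr),\qquad\sum_{i\in J}y_i\prec\sum_{i\in J}x_i .
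\]
We call the $y_i$ \emph{witnesses}. Let $\pi(x_1,\dots,x_r)$ be the fraction of $h\in\Omega$ under which the tuple is not beaten.
\end{definition}

\begin{lemma}\label{lem:mono}
The function $\pi$ is a score in each argument. If $x_1+\dots+x_r$ is canonical, then $\pi(x_1,\dots,x_r)=1$.
\end{lemma}
\begin{proof}
Property (S2) and the second claim follow from \eqref{eq:order}. For (S1), replace $x_i$ by $x_i+z$. Let $h'$ arise from $h$ by replacing $h_i$ with $t\mapsto h_i(t-q(z))$. If the old tuple is beaten under $h$, then the new one is beaten under $h'$: keep the witnesses, except that $y_i$ becomes $y_i+z$ if $i\in J$. Since $h\mapsto h'$ is a bijection of $\Omega$, the value of $\pi$ does not increase.
\end{proof}

\begin{lemma}\label{lem:few}
Let $\kappa:=2^{r+2}$. At most $Nr^k(\kappa/\nu)^r$ tuples in $\C^r$ have total key less than $N$ and satisfy $\pi>\frac12$.
\end{lemma}
\begin{proof}
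Suppose there are more. The sum of such a tuple has at most $k$ items, so at most $r^k$ tuples have the same sum. Hence there is a family $\mathcal F$ of more than $(\kappa/\nu)^r$ such tuples with the same total key and pairwise different sums. Choose an inclusion-minimal $J\subseteq\{1,\dots,r\}$ for which some subfamily $\mathcal F'\subseteq\mathcal F$ of more than $(\kappa/\nu)^{|J|}$ tuples agrees in all coordinates outside $J$. Clearly $J\ne\emptyset$.

Let $x\in\mathcal F'$ have the $\prec$-largest sum. For random $h$, let $X$ count the other tuples $y\in\mathcal F'$ such that $h_i$ selects $q(y_i)$ for all $i\in J$. If $X>0$, then $x$ is beaten. We have $\Ex X=(|\mathcal F'|-1)\nu^{|J|}\ge\kappa^{|J|}/2$.

Different canonical multisets have different keys modulo $Q$. Two tuples that differ exactly in the coordinates $J'\subseteq J$ are therefore both counted with probability $\nu^{|J|+|J'|}$. For $J'=J$, the two events are independent. For $J'\subsetneq J$, the minimality of $J$ allows at most $(\kappa/\nu)^{|J'|}$ choices of the second tuple once the first is fixed. Thus
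\[
\operatorname{Var}X\le\Ex X\cdot\sum_{J'\subsetneq J}\kappa^{|J'|}\le\Ex X\cdot2^r\kappa^{|J|-1}.
\]
Chebyshev's inequality gives $\pi(x)\le\Pr[X=0]\le2^{r+1}/\kappa=\frac12$, a contradiction.
\end{proof}

\subsection{Scores of Smaller Width}
A \emph{seed} consists of polynomials $\alpha_i,\beta_i,f_i$ ($1\le i\le r$) of degree less than $\ell$ over $\mathbb F_Q$. It defines two samples.
\begin{itemize}
\item For $u=1,\dots,K$, let $h^u\in\Omega$ be given by $h^u_i(t):=\alpha_i(u)t+\beta_i(u)$. For a tuple, let $\hat\pi$ be the fraction of $u$ such that it is not beaten under $h^u$.
\item Let $L_i:=\{x\in\C: f_i(q(x))<\nu'Q\}$. These multisets will stand in for pieces of a solution that are not yet known.
\end{itemize}
A key $t$ is \emph{sampled} if some $h_i^u$ selects it or if $f_i(t)<\nu'Q$ for some $i$.

The dynamic program will proceed in stages $j=1,\dots,k+1$. Let
\[
\phi_j(x):=\min\{\phi(x)-jr\mu,\ \mathbf 1[q(x)<jR]\},\qquad Z_j:=\{x\in\C:\phi_j(x)>0\}.
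\]
Each $\phi_j$ is a score. For a stage $j\le k$, which we omit from the notation, and an $i$-tuple $F$ of multisets with $0\le i<r$, define
\begin{align}
\psi_r(x_1,\dots,x_r)&:=\max\bigl\{0,\ \min\{\phi_j(x_1+\dots+x_r),\ \pi(x_1,\dots,x_r)-\tfrac12\}\bigr\},\label{eq:psir}\\
\psi_i(F)&:=\max\bigl(\{0\}\cup\{\psi_{i+1}(F,b):b\in L_{i+1}\}\bigr),\label{eq:psii}\\
\phi^F(x)&:=\psi_{i+1}(F,x)-i\mu .\label{eq:child}
\end{align}
By Lemma~\ref{lem:mono}, $\phi^F$ is a score.

\begin{lemma}\label{lem:seed}
There is a seed, called \emph{good}, with the following properties.
\begin{itemize}
\item[(G1)] At most $8rK^4$ multisets $x\in\C$ with $\phi(x)>0$ have a sampled key.
\item[(G2)] $|\hat\pi-\pi|\le\gamma$ on all tuples of total key less than $N$ with at most one non-canonical entry.
\item[(G3)] In every stage, $\psi_0=0$.
\item[(G4)] In every stage, if $i<r$, $F\in\C^i$ and $\psi_i(F)\le i\mu$, then $\phi^F$ has width at most $W/K$.
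\end{itemize}
\end{lemma}
\begin{proof}
Choose the seed uniformly at random. The expected number in (G1) is at most $W(rK\nu+r\nu')\le4rK^4$. So (G1) fails with probability at most $\frac12$. We show that each other property fails with probability $o(1)$.

For (G2), fix the position and key of one entry, and fix canonical multisets for the other entries. There are at most $rN^r$ choices. As the free entry increases in the order $\prec$, the set of $h$ under which the tuple is beaten can only grow. It therefore takes at most $|\Omega|+1=Q^{2r}+1$ values. In total, only $O(N^{3r})$ subsets of $\Omega$ occur. The $h^u$ are uniform and $\ell$-wise independent. By Lemma~\ref{lem:tail}, they misjudge the density of one subset by more than $\gamma$ with probability at most
\[
\bigl(\ell^2/(\gamma^2K)\bigr)^{\ell/2}\le N^{-\ell/(4d)}=N^{-4r}.
\]

If (G3) fails, then $L_1\times\dots\times L_r$ contains a tuple counted in Lemma~\ref{lem:few}. By \eqref{eq:K}, this has probability at most $Nr^k(\kappa\nu'/\nu)^r\le Nr^k(2\kappa/K)^r\le(2\kappa)^r/N$.

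For (G4), fix $j$ and $F\in\C^i$, and let $H:=\{x\in\C:\phi^F(x)>0\}$. This set depends on the seed only through $f_{i+2},\dots,f_r$, and we condition on them. The inequality $\psi_i(F)\le i\mu$ implies $H\cap L_{i+1}=\emptyset$. If $|H|>W/K$, the expected size of this intersection is at least $K$. By Lemma~\ref{lem:tail}, it is then empty with probability at most $(\ell^2/K)^{\ell/2}\le N^{-4r}$. There are at most $krN^r$ pairs $(j,F)$.
\end{proof}

\begin{theorem}\label{thm:structure}
Fix a good seed and a stage $j\le k$. Every nonempty $x\in Z_{j+1}$ can be written as $x_1+\dots+x_m$ with $m\le r$ such that, for every $0\le i<m$ and $F=(x_1,\dots,x_i)$,
\begin{itemize}
\item the score $\phi^F$ has width at most $W/K$, and
\item $x_{i+1}=y+g$ with $g\in G$, where $y=0$ or $\phi^F(y)\ge\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $x=x'+g_0$ with $g_0\in G$. Then $q(x')<jR$ and $\phi(x')\ge\phi(x)>(j+1)r\mu$. Hence $\phi_j(x')\ge r\mu$.

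We choose the pieces one by one. The invariant is that $i<r$, that $x_1+\dots+x_i$ is a part of $x'$, and that $\psi_i(F)\le i\mu$. It holds for $i=0$ by (G3). It implies the width bound by (G4), since parts of $x$ are canonical.

Let $z:=x'-x_1-\dots-x_i$. If $z=0$ or $\phi^F(z)\ge\mu$, we finish with $x_{i+1}:=z+g_0$. Otherwise, let $x_{i+1}$ be an inclusion-minimal nonempty part of $z$ with $\phi^F(x_{i+1})<\mu$. By minimality, it has the required form. Moreover, $\psi_{i+1}(F,x_{i+1})<(i+1)\mu$.

It remains to exclude $i+1=r$ in this case. The sum $x_1+\dots+x_r$ would be a part of $x'$ and thus canonical. Lemma~\ref{lem:mono} would give $\psi_r(x_1,\dots,x_r)\ge\min\{\phi_j(x'),\frac12\}\ge r\mu$, a contradiction.
\end{proof}

\section{Finding the Solutions by Sampled Dynamic Programming}
An \emph{estimator} for a score $\phi$ is a procedure $\hat\phi$ with $|\hat\phi(x)-\phi(x)|\le\gamma$ for all multisets $x$. A \emph{table} is a set of multisets with pairwise different keys, all less than $N$. In the setting of Section~\ref{sec:structure}, a table is \emph{complete for stage $j$} if it contains every member of $Z_j$ whose key is sampled. Its other entries need not be canonical.

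Given $\hat\phi$, a seed and a table $E$, define $\hat\phi^F$ by evaluating \eqref{eq:psir}--\eqref{eq:child} with three changes:
\begin{itemize}
\item $\phi$ is replaced by $\hat\phi$;
\item $L_i$ is replaced by $\{b\in E:f_i(q(b))<\nu'Q\}$;
\item $\pi$ is replaced by the fraction of $u$ such that the tuple is not beaten under $h^u$ by witnesses from $E$.
\end{itemize}

\begin{lemma}\label{lem:estimate}
Let $\hat\phi$ be an estimator for $\phi$, let the seed be good, and let $E$ be complete for stage $j$. Then $\hat\phi^F$ is an estimator for $\phi^F$ for every $F\in\C^i$ with $i<r$.
\end{lemma}
\begin{proof}
Both $\psi_{i+1}(F,x)$ and its computed version are maxima of $0$ and of values of tuples $(F,x,b_{i+2},\dots,b_r)$. Call a tuple \emph{live} if $\phi_j$ is positive on its sum. A tuple that is not live contributes $0$ to the true maximum and at most $\gamma$ to the computed one.

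In a live tuple, each $b_l$ has $\phi_j(b_l)>0$ by (S1). By (S2), the canonical multiset of key $q(b_l)$ lies in $Z_j$. This key is sampled, so that multiset is the entry of $E$ for it. Hence the same live tuples occur in both maxima, and $x$ is their only entry that may be non-canonical.

Suppose that a live tuple $(z_1,\dots,z_r)$ is beaten under $h^u$ with witnesses $y_l$, $l\in J$. By \eqref{eq:order}, we may take the witnesses canonical. Properties (S1) and (S2) give
\[
\phi_j(y_l)\ge\phi_j\Bigl(\sum_{l'\in J}y_{l'}\Bigr)\ge\phi_j\Bigl(\sum_{l'\in J}z_{l'}\Bigr)\ge\phi_j(z_1+\dots+z_r)>0 .
\]
So all witnesses lie in $E$. On live tuples, the computed fraction therefore equals $\hat\pi$, which is within $\gamma$ of $\pi$ by (G2). Taking minima and maxima does not increase the error.
\end{proof}

To \emph{offer} a multiset $x$ to a table means the following. We ignore $x$ unless $q(x)<N$ and $\hat\phi(x)>\gamma$. If the table has an entry of key $q(x)$, we keep the $\prec$-smaller of the two. Otherwise we insert $x$, provided that the table has fewer than $8rK^4$ entries. Algorithm~\ref{alg:best} returns a multiset of key $t$ or nothing.

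\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\If{$\lambda=3$}{
 $E:=\{0\}$\;
 Repeat $k$ times: offer $y+g$ to $E$ for all $y\in E$ and $g\in G$\;
 \Return the entry of $E$ with key $t$, if any\;}
\ForEach{seed}{
 $E_1:=\{0\}$\;
 \lFor{$j=1,\dots,k$}{$E_{j+1}:=\emptyset$; call $\Ext$ on the empty tuple; delete $E_j$}}
\Return the recorded multiset, if any\;
\BlankLine
\Proc{$\Ext(F)$}{
 $x:=$ the sum of the entries of $F$\;
 \lIf{$q(x)=t$}{record $x$, keeping only the $\prec$-least record}
 \lIf{$q(x)$ is sampled}{offer $x$ to $E_{j+1}$}
 \If{$F$ has fewer than $r$ entries}{
  \ForEach{integer $t'\ge0$ and $g\in G$ with $q(x)+t'+q(g)<N$}{
   $y:=0$ if $t'=0$; otherwise $y:=\Best_{\lambda-1}(\hat\phi^F,t')$, with $\hat\phi^F$ defined from $E_j$\;
   \lIf{$y$ exists}{$\Ext(F,y+g)$}}}}
\caption{$\Best_\lambda(\hat\phi,t)$}\label{alg:best}
\end{algorithm}

\begin{theorem}\label{thm:correct}
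Let $\hat\phi$ be an estimator for a score $\phi$ of width at most $K^\lambda$. If $x\in\C$ and $\phi(x)\ge\mu_\lambda$, then $\Best_\lambda(\hat\phi,q(x))$ returns $x$.
\end{theorem}
\begin{proof}
An offer that is not ignored has a positive score. By (S2), so does the canonical multiset with its key. Conversely, a canonical multiset of score at least $3\gamma$ is never ignored, and it is never replaced once stored.

We use induction on $\lambda$. For $\lambda=3$, at most $K^3$ keys enter the table, so no offer is refused for lack of room. All parts of $x$ are canonical and have score at least $3\gamma$. After $i$ repetitions, the table contains those with at most $i$ items. Since $|x|\le k$, it finally contains $x$.

Let $\lambda\ge4$, and consider the iteration with a good seed. By (G1), no offer is refused for lack of room. The table $E_1$ is complete for stage $1$ because $Z_1\subseteq\{0\}$. Suppose that $E_j$ is complete for stage $j$. Take a nonempty member of $Z_{j+1}$ and its decomposition from Theorem~\ref{thm:structure}. For each proper prefix $F$, the score $\phi^F$ has width at most $K^{\lambda-1}$, and $\hat\phi^F$ is an estimator for it by Lemma~\ref{lem:estimate}. The next piece is $y+g$, where $y$ is empty or is canonical with $\phi^F(y)\ge\mu_{\lambda-1}$. By the induction hypothesis, $\Ext(F)$ obtains $y$ for $t'=q(y)$. Thus every member of $Z_{j+1}$ occurs as the sum of a tuple; the empty multiset occurs in the first call. These members have score more than $r\mu\ge3\gamma$, so $E_{j+1}$ is complete for stage $j+1$.

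Finally, $\phi(x)\ge\mu_\lambda=(k+2)r\mu$ implies $x\in Z_{k+1}$. Hence $x$ is recorded. No seed can produce a $\prec$-smaller multiset of the same key.
\end{proof}

\begin{theorem}\label{thm:cost}
With the constant estimator $\hat\phi\equiv1$, a call of $\Best_d$ needs space $O(kK^4)$. It makes $N^{O(d^4\log^2d)}$ steps and accesses to $G$.
\end{theorem}
\begin{proof}
At most $d$ calls of $\Best$ are active at any time. Each holds a seed, $O(1)$ further multisets and at most two tables. A table has at most $8rK^4$ entries of at most $k$ items each. This limit is enforced for every seed and every $F$. An estimator is represented by pointers to the data of the enclosing calls. Its evaluation runs through tuples of table entries with nested counters and needs $O(k)$ additional cells.

Evaluating $\hat\phi^F$ takes $N^{O(r)}$ steps and evaluations of $\hat\phi$, and it does not call $\Best$. So every evaluation takes $N^{O(rd)}$ steps in total. One call of $\Best$ tries $Q^{3r\ell}$ seeds. For each of them, it makes $kN^{O(r)}$ offers and recursive calls. Over at most $d$ levels, this gives $N^{O(r\ell d)}=N^{O(d^4\log^2d)}$ steps.
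\end{proof}

\section{The Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d:=\lceil5/\eta\rceil$. The constant function $1$ is a score of width at most $N\le K^d$, and $\mu_d=1$. By Theorem~\ref{thm:correct}, $\Best_d(1,t)$ returns the canonical multiset of key $t$ whenever it exists. We make this call for each $t<N$ and keep the feasible result that maximizes $t\bmod R$. We output its at most $k$ bundles as input items with multiplicities. By Lemma~\ref{lem:quality}, the profit is at least $(1-\eps)\OPT(I)$.

The set $G$ is never stored; each access scans the input. By Theorem~\ref{thm:cost}, the space is $O(N^{4/d}\log N)=O(\eps^{-\eta})$. The two time bounds follow from Theorem~\ref{thm:cost} and the two claims of Lemma~\ref{lem:access}.
\end{proof}

\section{Faster Algorithms with Sublinear Space}\label{sec:fast}
For Theorem~\ref{thm:fast}, we exchange only pairs and do not recurse. By Lemma~\ref{lem:access}, we assume $n=O(N)$. Arrays are indexed by $0,\dots,N-1$, and $(X*Y)(t):=\min_{a+b=t}(X(a)+Y(b))$. The array $X|_S$ agrees with $X$ on $S$ and is $\infty$ elsewhere. Let $A(t)$ be the size of the item of key $t$, or $\infty$ if there is none. Let $D_\tau:=D|_{[0,\tau)}$. Both algorithms pass from $D_\tau$ to $D_{\tau+R}$ for $\tau=R,2R,\dots,kR$. The only finite entry of $D_R$ is $D(0)=0$.

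\subsection{Subquadratic Time}
Fix $0<\delta\le\frac15$. Let now $K:=\lceil N^\delta\rceil$, and let $M$ be a prime in $[K^4,2K^4]$. Cover the keys by $M$ consecutive \emph{blocks} of length $\lceil N/M\rceil$. A \emph{block operation} convolves two blocks or reads one block of $A$. For a set $\Lambda$ of blocks that includes the first block, and for any block $B$, let
\[
U:=D_\tau|_\Lambda*D_\tau|_\Lambda,\qquad C(B):=\{t:(D_\tau|_B*D_\tau)(t)<U(t)\}.
\]

\begin{lemma}\label{lem:blocks}
There is such a set $\Lambda$ of $O(K^3\log N)$ blocks with $|C(B)|\le N/K$ for all $B\notin\Lambda$. It can be found in space $O(N/K)$ with $O(M^6)$ block operations and requests for a block of $D_\tau$.
\end{lemma}
\begin{proof}
Take two independent random affine maps of $\mathbb F_M$. Each selects the blocks whose index it sends below $\lceil M/K\rceil$. Start with the first block and the selected blocks, of which there are $O(K^3)$ in expectation.

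Fix $t$. Order the blocks $B$ for which $(D_\tau|_B*D_\tau)(t)$ is finite by increasing value. For each of them, choose $a\in B$ attaining the value, and call the block containing $t-a$ its partner. A block is the partner of at most two blocks. Among the first $l$ blocks, we can thus choose at least $l/2$ with different partners. For each of these, consider the event that the first map selects it and the second map selects its partner. These events are pairwise independent and have probability at least $K^{-2}$. If one occurs, then $t\notin C(B)$ for the $l$-th block $B$. By Chebyshev's inequality, $\Pr[t\in C(B)]\le2K^2/l$.

Hence $\Ex\sum_B|C(B)|=O(NK^2\log N)$. The expected number of blocks with $|C(B)|>N/K$ is therefore $O(K^3\log N)$. We add them to $\Lambda$, which can only shrink the sets $C(B)$.

To find $\Lambda$, try all $M^4$ pairs of maps and take the smallest result. For one pair, the numbers $|C(B)|$ are computed block by block with $O(M^2)$ operations and requests. This needs $M=O(N/K)$ counters.
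\end{proof}

\begin{lemma}\label{lem:recover}
Given only $D_\tau|_\Lambda$ and the input, any block of $D_{\tau+R}$ can be computed with $O(kM^3)$ block operations and $O(N/K)$ additional space.
\end{lemma}
\begin{proof}
We consider only keys below $\tau+R$. For each $B\notin\Lambda$ in turn, let $Y_0:=(U*A)|_B$. For $l=1,\dots,k$, obtain $Y_l$ from $Y_{l-1}*A$ by keeping only the entries that are strictly smaller than those of $U$.

A finite entry $Y_l(t)$ with $l\ge1$ is at least $D(a)+D(t-a)$ for some $a\in B$ with $R\le a\le t-R$. Both $a$ and $t-a$ are less than $\tau$, so $t\in C(B)$. Thus $Y_l$ fits into space $O(N/K)$. A block of $U$ costs $O(M)$ operations, so each $Y_l$ can be computed block by block with $O(M^2)$ operations.

We return the minimum of $U$, $U*A$ and all $Y_l$ on the requested block. Every finite entry of these arrays is the size of a multiset with that key, so this minimum is at least $D$. Conversely, order the items of the canonical multiset of key $t$, and let $0=t_0<\dots<t_m=t$ be the keys of its prefixes. Let $i$ be the largest index with $U(t_i)=D(t_i)$; it exists because $U(0)=0$. If $i\ge m-1$, then $U$ or $U*A$ attains $D(t)$. Otherwise $t_{i+1}<\tau$. The block $B$ of $t_{i+1}$ is not in $\Lambda$, since we would then have $U(t_{i+1})=D(t_{i+1})$. For this block, $Y_0(t_{i+1})=D(t_{i+1})$. By the choice of $i$, all later prefixes are kept, so $Y_{m-i-1}(t)=D(t)$.
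\end{proof}

\begin{theorem}\label{thm:conv}
Suppose that two real arrays of length $m$ can be convolved deterministically in time $O(m^\rho)$ and space $O(m^\sigma)$, where $1\le\sigma\le\rho\le2$. Let $\rho':=2-(2-\rho)/\sigma$. For every $0<\delta\le\frac15$, UKP has a deterministic FPTAS with time $O(n)+\Ot(\eps^{-\rho'-36\delta})$ and space $O(n)+\Ot(\eps^{-1+\delta})$.
\end{theorem}
\begin{proof}
For each $\tau$, find $\Lambda$ and store $D_\tau|_\Lambda$, which has $\Ot(N/K)$ entries. Requests for $D_\tau$ are answered by Lemma~\ref{lem:recover} from the array stored for $\tau-R$, which is deleted afterwards. In the end, we can request any block of $D$ and find the key $t$ of Lemma~\ref{lem:quality}. To recover a solution, scan the blocks for an item $g$ with $D(t)=s(g)+D(t-q(g))$, and repeat with $t-q(g)$. In total, we use $O(k^2M^9)=\Ot(N^{36\delta})$ block operations.

To convolve blocks of length $b$, replace $\infty$ by a sufficiently large number, cut the blocks into pieces of length $\lceil b^{1/\sigma}\rceil$, and convolve all pairs of pieces. This takes space $O(b)$ and time $O(b^{\rho'})$. Reading a block of $A$ takes time $\Ot(N)$.
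\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}(a)]
For some constant $c>0$, the $(\min,+)$-product of two real $m\times m$ matrices can be computed deterministically in time $O(m^{3-c})$ \cite{CIMY,EZ}. This derandomizes a result of \cite{AV}. A convolution of length $m$ reduces to $O(\sqrt m)$ such products of dimension $O(\sqrt m)$ \cite{Bre}. So Theorem~\ref{thm:conv} applies with some $\sigma=\rho<2$, and then $\rho'<2$. Choose its parameter such that $\rho'+36\delta<2$. A sufficiently small constant in the statement then absorbs the logarithmic factors.
\end{proof}

\subsection{Quadratic Time}
\begin{proof}[Proof of Theorem~\ref{thm:fast}(b)]
Let now $K:=\lceil N^{1/4}\rceil$. We keep the $\Ot(n)$ finite entries of $A$ in a search tree. Every size computed below is carried together with a multiset that attains it.

\emph{The sample.} Let $\Lambda_1$ be the union of $\Theta(\log^2N)$ independent random residue classes, each modulo a random prime in $[K,2K]$. There are $\Omega(K/\log K)$ such primes, and at most three divide the difference of two distinct keys. So for any $K$ fixed keys, the number $X$ of them in one class satisfies $\Ex X\ge\frac12$ and $\Ex X^2=O(\log N)$. Hence $\Pr[X>0]=\Omega(1/\log N)$. Let $\Lambda_2$ contain each key independently with probability $\Theta(K^{-1}\log N)$. With suitable constants, each of $\Lambda_1$ and $\Lambda_2$ meets any fixed set of $K$ keys with probability at least $1-N^{-3}$. With high probability, both have size $\Ot(N/K)$.

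A \emph{split} of $t$ is an integer $a\in[R,t-R]$. We rank the splits of $t$ by increasing value in two ways.
\begin{enumerate}
\item The value is $D(a)+D(t-a)$. The split is sampled if $a\in\Lambda_1$ and $t-a\in\Lambda_2$.
\item The value is $D(a)+A(t-a)$. The split is sampled if $a\in\Lambda_1$.
\end{enumerate}
Let $U_1(t)$ and $U_2(t)$ be the least values of sampled splits. Apply the hitting property of $\Lambda_1$ to groups of $K$ consecutive ranks, and then that of $\Lambda_2$ to the keys $t-a$ obtained from $K$ consecutive groups. With high probability, for all $t$ and $l$, the first $l$ splits include at least $\lfloor l/K^2\rfloor$ sampled ones in the first ranking and at least $\lfloor l/K\rfloor$ in the second.

\emph{Tests.} Suppose that $D_\tau$ is stored on $\Lambda_1\cup\Lambda_2$, and consider only keys below $\tau+R$. The stored values then determine $U_1$ and $U_2$. Bucket $\Lambda_2$ by residue modulo each chosen prime. The sampled splits of the first ranking correspond to entries of $O(\log^2N)$ buckets, whose total size is $\Ot(N/K^2)$ with high probability.

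Let $v$ be at least the value of the split of rank $l$. To test whether $v<U_1(t)$, alternate between scanning these buckets and probing them at random. Stop when a split of value at most $v$ is found or the scan ends. The expected time is $\Ot(N/l)$, and the answer can be positive only if $l<K^2$. In the same way, we test $v<U_2(t)$ on $\Lambda_1$ in expected time $\Ot(N/l)$, and the answer can be positive only if $l<K$.

\emph{Searches.} A search starts at a key $a\ge R$ with a value $v\ge D(a)$. It first collects the set $\Gamma$ of items $g$ with $v+s(g)<U_2(a+q(g))$. Then it makes $k$ steps. A step adds each item of $\Gamma$ to each current entry and keeps a resulting key $t$ if its least value is below $U_1(t)$. The keys are generated in sorted order with a heap, so each is tested once per step. The search aborts as soon as $|\Gamma|>K^2$ or a step keeps more than $K^3$ keys. It thus needs space $\Ot(K^3)$.

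Let $c_1(a)$ count the keys $t$ for which $a$ has rank below $K^2$ in the first ranking. Let $c_2(a)$ count those for which it has rank below $K$ in the second. A step keeps at most $c_1(a)$ keys, and $|\Gamma|\le c_2(a)$. We have $\sum_ac_1(a)\le NK^2$ and $\sum_ac_2(a)\le NK$. So there are at most $2N/K$ keys from which a search can ever abort. Running one search from every key generates $\Ot(NK^4)=\Ot(N^2)$ entries. The tests take expected time $\Ot(N\sum_{l\le N}N/l)=\Ot(N^2)$.

\emph{Rounds.} We keep a sparse array $H$, whose only finite entry is initially $H(0)=0$. In a round, let $V:=\min\{U_1,U_2,H\}$. Compute $V*A$ in $K$ segments, each in time $\Ot(N^2/K)$. Start a search from every $a$ with a finite value $v=(V*A)(a)$. If it aborts, set $H(a):=\min\{H(a),v\}$ at the end of the round. The round reports all entries of $V$, of $V*A$ and of the searches, without storing them.

We claim that $k+1$ rounds report $D(q(x))$ for every $x\in\C$ with $q(x)<\tau+R$. In a round, let $y$ be a part of $x$ with the most items such that $V(q(y))=s(y)$. If $y=x$, we are done. Otherwise take an item $g$ of $x-y$. The search from $a=q(y+g)$ starts with the value $D(a)$. Every part $z$ of $x$ with $|z|>|y|$ satisfies $s(z)<V(q(z))$. Hence $\Gamma$ contains all items of $x-y-g$, and the search reaches $D(q(x))$ unless it aborts. If it aborts, then $H(a)=D(a)$, and $|y|$ is larger in the next round. This proves the claim.

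From the reports, we retain $D_{\tau+R}$ on $\Lambda_1\cup\Lambda_2$ and the most profitable feasible multiset. By Lemma~\ref{lem:quality}, the final one has profit at least $(1-\eps)\OPT(I)$. If the sample has the stated properties, the expected time is $\Ot(N^2)$ and the space is $\Ot(n+N^{3/4})$. We stop if a bound is exceeded by a large constant factor. By Markov's inequality, the success probability is at least $2/3$.
\end{proof}

\section{Concluding Remarks}
By Theorem~\ref{thm:main}, the infimum of the space exponents of an FPTAS for UKP is $0$. The proof rests on two facts: the parts of a solution can be exchanged independently of each other, and averaging the exchange test over shifts keeps the smaller families closed under taking parts.

We have not obtained an FPTAS with polylogarithmic space, nor a degree $c_\eta$ that stays bounded as $\eta\to0$. The main obstacle in our approach is that each level enumerates the pieces of a solution exactly, although it reduces the width only by a factor $K$. It also remains open how far the exponent $3/4$ in Theorem~\ref{thm:fast}(b) can be lowered in nearly quadratic time.

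\begin{thebibliography}{99}\small
\bibitem{AV} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the sunflower lemma. Ann. of Math. 194, 2021.
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. J. Amer. Math. Soc. 28, 2015.
\bibitem{BBRS} G. Barnes, J. F. Buss, W. L. Ruzzo and B. Schieber. A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity. SIAM J. Comput. 27, 1998.
\bibitem{BR} M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
\bibitem{Bre} D. Bremner et al. Necklaces, convolutions, and $X+Y$. Algorithmica 69, 2014.
\bibitem{BC} K. Bringmann and A. Cassis. Faster knapsack algorithms via bounded monotone min-plus-convolution. ICALP 2022; arXiv:2205.08493.
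\bibitem{CIMY} T. M. Chan, R. Itakura, Z. Ma and Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem{CLMZ} L. Chen, J. Lian, Y. Mao and G. Zhang. From convolution to knapsack approximation. arXiv:2611.22809, 2026.
\bibitem{CMWW} M. Cygan, M. Mucha, K. W\c{e}grzycki and M. W{\l}odarczyk. On problems equivalent to $(\min,+)$-convolution. ACM Trans. Algorithms 15, 2019.
\bibitem{ES} F. Eisenbrand and G. Shmonin. Carath\'eodory bounds for integer cones. Oper. Res. Lett. 34, 2006.
\bibitem{EZ} I. B. Essayag and A. L. Zabokritskiy. Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.
\bibitem{Gal} A. G\'al, J.-T. Jang, N. Limaye, M. Mahajan and K. Sreenivasaiah. Space-efficient approximations for Subset Sum. ACM Trans. Comput. Theory 8, 2016.
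\bibitem{IK} O. H. Ibarra and C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. J. ACM 22, 1975.
\bibitem{JK} K. Jansen and S. E. J. Kraft. A faster FPTAS for the Unbounded Knapsack Problem. European J. Combin. 68, 2018; arXiv:1504.04650.
\bibitem{Kle} K.-M. Klein. On the fine-grained complexity of the unbounded SubsetSum and the Frobenius problem. SODA 2022.
\bibitem{KPS} M. K\"unnemann, R. Paturi and S. Schneider. On the fine-grained complexity of one-dimensional dynamic programming. ICALP 2017.
\bibitem{Law} E. L. Lawler. Fast approximation algorithms for knapsack problems. Math. Oper. Res. 4, 1979.
\bibitem{LN} D. Lokshtanov and J. Nederlof. Saving space by algebraization. STOC 2010.
\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. Invent. Math. 201, 2015.
\bibitem{TZ} M. Thorup and U. Zwick. Approximate distance oracles. J. ACM 52, 2005.
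\end{thebibliography}
\end{document}
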